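\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bb}{\mathbf b}

\title{Optimal regularity criteria for complex Monge-Amp\`ere equations with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study continuous weak solutions of the complex Monge-Amp\`ere equation with cone singularities along a normal crossing divisor and with a positive H\"older density. We show that such a solution is $C^{2,\alpha,\beta}$ as soon as its conical Laplacian lies in $L^{n(n-1)}$, and that this exponent cannot be lowered. Chen and Wang obtained this conclusion for a bounded metric, a $C^{1,1,\beta}$ density and a smooth divisor. The key step is a maximum principle for the singular set of a H\"older continuous solution, a complex counterpart of Caffarelli's theorem on strictly convex solutions. It also gives the regularity of conical metrics with prescribed H\"older volume form on closed manifolds. The critical exponent and the maximum principle appear to be new even without cone singularities.
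\end{abstract}

\tableofcontents

\section{Introduction.}

Fix $n\ge2$ and $\beta=(\beta_1,\dots,\beta_n)\in(0,1]^n$. Our model space is $\C^n$ with the flat metric
\[
\omega_\beta=\ddb\rho^2,\qquad \rho^2=\sum_{j=1}^n|z_j|^{2\beta_j}.
\]
It is a product of two-dimensional cones with angles $2\pi\beta_j$, singular along the normal crossing divisor $D=\bigcup_{\beta_j<1}\{z_j=0\}$. Off $D$, the multivalued functions $\zeta_j=z_j^{\beta_j}$ are Euclidean coordinates. We write $\partial_j=\partial/\partial\zeta_j$ and identify forms with their coefficients in these coordinates. Thus $\omega_\beta$ is the identity matrix $I$, and its Laplacian is $\Delta=\sum_j\partial_j\bar\partial_j$. On an open set $\Omega\subset\C^n$ we study the equation
\begin{equation}\label{MA}
(\ddb\phi)^n=f\,\omega_\beta^n .
\end{equation}

\begin{Def}(H\"older spaces) A function or form is $C^{\alpha,\beta}$ if its coefficients are bounded and change by at most $Cl^\alpha$ along every path of length $l$ that avoids $D$. We write $[\,\cdot\,]_\alpha$ for the best constant and $\|\cdot\|_\alpha=\|\cdot\|_\infty+[\,\cdot\,]_\alpha$. A function $\phi$ is $C^{2,\alpha,\beta}$ if $\phi$, $\partial\phi$ and $\ddb\phi$ are $C^{\alpha,\beta}$. Throughout the paper
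\[
0<\alpha<\alpha_\beta:=\min\big(\{1\}\cup\{\beta_j^{-1}-1:\beta_j<1\}\big).
\]
\end{Def}

A loop around $\{z_j=0\}$ multiplies a coefficient carrying the index $j$ exactly once by $e^{\pm2\pi\sqrt{-1}\beta_j}$. If $\beta_j<1$, such a coefficient of a $C^{\alpha,\beta}$ form therefore vanishes on $\{z_j=0\}$. So these are Donaldson's spaces \cite{Don}.

\begin{Def}(Solutions and the singular set) Let $f>0$ be locally $C^{\alpha,\beta}$ in $\Omega$. A \emph{solution} is a continuous plurisubharmonic (psh) function that satisfies \eqref{MA} in the sense of Bedford--Taylor \cite{BT}. We regard $\Delta\phi$ as a positive measure on $\Omega\setminus D$. The \emph{singular set} $S$ is the complement in $\Omega$ of the largest open set on which $\phi$ is locally $C^{2,\alpha,\beta}$.
\end{Def}

Chen and Wang \cite[Theorem 1.6]{CW1} proved that $S$ is empty under three hypotheses: $D$ is smooth, $f\in C^{1,1,\beta}$, and $\ddb\phi$ is a weak conical metric, so that $K^{-1}\omega_\beta\le\ddb\phi\le K\omega_\beta$. It is natural to ask how much of this is needed. Our answer is the following.

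\begin{thm}\label{main}
Let $f>0$ be locally $C^{\alpha,\beta}$, and let $\phi$ be a solution of \eqref{MA}. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\Delta\phi\in L^{n(n-1)}(K\setminus D)$ for every compact $K\subset\Omega$.
\item[(b)] $\int_{B(x,r)\setminus D}\Delta\phi=o(r^{2n-2/n})$ as $r\to0$, locally uniformly in $x\in\Omega$.
\end{enumerate}
Then $\phi$ is locally $C^{2,\alpha,\beta}$ in $\Omega$. In particular, $\ddb\phi$ is a $C^{\alpha,\beta}$ conical K\"ahler metric.
\end{thm}

\begin{rmk}
The hypothesis on $f$ is necessary for the conclusion. By Proposition \ref{sharp}, neither (a) nor (b) can be relaxed. The conical estimates for H\"older densities in \cite{CW2,Chu} start from a metric that is equivalent to $\omega_\beta$. For normal crossing divisors, Guenancia--P\u aun \cite{GP} treated smooth data on closed manifolds, and Guo--Song \cite{GS} developed the linear theory.

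When $D$ is empty, B\l ocki--Dinew \cite{BD} proved regularity for $\Delta\phi\in L^p$ with $p>n(n-1)$ and smooth $f$. Collins--Mooney \cite{CM} reached the critical exponent for the real equation. For the complex equation they excluded analytic curves in the minimum set. Recently Deng, Hu, Huang, Liu, Sheng and Zhang \cite{DHH}, improving on \cite{LLZ1}, proved regularity for H\"older $f$ and $\phi\in C^{1,\gamma}$ with $\gamma>1-2/n$. Condition (b) covers this case. It also covers the endpoint where $\nabla\phi$ has modulus of continuity $o(r^{1-2/n})$, for example all $C^1$ solutions in $\C^2$.
\end{rmk}

Theorem \ref{main} follows from a maximum principle for $S$, which assumes nothing about the derivatives of $\phi$.

\begin{thm}\label{maxp}
Let $f>0$ be locally $C^{\alpha,\beta}$, and let $\phi$ be a solution of \eqref{MA} that is locally H\"older continuous with some positive exponent. Let $\Omega'\Subset\Omega$ be open, and let $v$ be psh near $\overline{\Omega'}$. If $v\le\phi$ on $S\cap\partial\Omega'$, then $v\le\phi$ on $S\cap\Omega'$.
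\end{thm}

This gives an exact description of the regular points. It corresponds to Caffarelli's theorem for strictly convex solutions of the real equation \cite{Caf}.

\begin{cor}\label{crit}
Let $\phi$ be as in Theorem \ref{maxp}. Then $x\notin S$ if and only if there are an open set $\Omega'\Subset\Omega$ containing $x$ and a psh function $v$ near $\overline{\Omega'}$ with $v\le\phi$ on $\partial\Omega'$ and $v(x)>\phi(x)$. In particular, if $\Omega$ is bounded and $\phi$ tends to $0$ at $\partial\Omega$, then $S$ is empty.
\end{cor}

\begin{cor}\label{closed}
Let $(M,\omega_0)$ be a closed K\"ahler manifold. Let $\sum D_i$ be a simple normal crossing divisor with defining sections $\sigma_i$, smooth Hermitian norms, and angles $\beta_i\in(0,1)$. Let $h\in C^{\alpha,\beta}(M)$ and $\lambda\in\mathbb R$. Then every bounded $\omega_0$-psh solution of
\[
(\omega_0+\ddb\varphi)^n=e^{h+\lambda\varphi}\prod_i|\sigma_i|^{2\beta_i-2}\,\omega_0^n
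\]
is $C^{2,\alpha,\beta}$ in every coordinate chart adapted to the divisor.
\end{cor}

\begin{rmk}
Without a divisor, Corollary \ref{closed} is the regularity part of the recent theorem of Li--Wang--Zheng \cite{LWZ}, proved there by a different method. The last assertion of Corollary \ref{crit} answers a question of B\l ocki \cite[Question 23]{DGZ} positively for locally H\"older solutions. Wang--Wang \cite{WW} showed that the answer is negative in general, with an example that is not Dini continuous. Part (ii) below shows that it remains negative just outside the H\"older classes.
\end{rmk}

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(i)] For every $\beta$ there is a solution with locally Lipschitz $f$ and $S\ne\emptyset$ that satisfies (a) with every exponent $p<n(n-1)$, and satisfies (b) with $O$ in place of $o$.
\item[(ii)] Let $\beta_1=1$ and $0<\theta<1$. There are a solution $\phi$ on $\C^n$ with $f=1$ and local modulus of continuity $C\exp(-|\log r|^\theta)$, and a pluriharmonic function $v$, such that a bounded component of $\{\phi<v\}$ meets $S$.
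\end{enumerate}
\end{prop}

Like the theorem of Chen and Wang, our results assert regularity rather than norm bounds. We do not treat the endpoint $\alpha=\alpha_\beta$.

The proofs compare $\phi$ with an average of itself at a contact point. For Euclidean averages this method is used in \cite{DHH}. Since the cone has no translations, we average by the heat flow. The plurisubharmonicity of the flow jointly in space and logarithmic time is a form of the Li--Yau--Hamilton inequality of Ni--Tam \cite{NT}. Letting the averaging scale depend on the point goes back to Kiselman \cite{Kis} and Demailly \cite{Dem}. The main new tool is Lemma \ref{gain}. It shows that sublinear growth in time forces a definite gain in the determinant, however the scale varies with the point.

\medskip
\textbf{Constants.} The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on $n,\beta,\alpha$ and on the fixed data of the argument, but not on parameters that are sent to a limit.

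\textbf{Distances and balls.} The distance $d$, the balls $B(x,r)$ and the volume $dV$ are those of $\omega_\beta$. We write $B_r=B(0,r)=\{\rho<r\}$. Every ball of radius $r$ has volume comparable to $r^{2n}$. Locally $c|x-y|\le d(x,y)\le C|x-y|^{\min\beta_j}$, so H\"older continuity with an unspecified exponent means the same for both distances. The dilations are $\delta_\lambda z=(\lambda^{1/\beta_j}z_j)_j$. For a Hermitian form $Y$ we write $Y[e]=\sum Y_{j\bar k}e_j\bar e_k$ and $|Y|^2=\tr Y^2$.

\section{The heat semigroup and the linear estimates.}

Let $P_s=e^{s\Delta}$ be the heat semigroup of the Friedrichs extension, with kernel $p_s$. It is the product of the heat semigroups of the $n$ cones. These have nonnegative curvature, so the Li--Yau bounds hold (\cite{LY}; see \cite{JLZ} for singular spaces):
\begin{equation}\label{gauss}
p_s(x,y)+\sqrt s\,|\nabla_xp_s(x,y)|+s\,|\partial_sp_s(x,y)|\le Cs^{-n}e^{-d(x,y)^2/Cs}.
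\end{equation}
In particular,
\begin{equation}\label{PF}
|P_sg-g|\le C[g]_\alpha\,s^{\alpha/2}.
\end{equation}

Let $\widetilde M$ be the universal cover of $\C^n\setminus D$. The map $\zeta:\widetilde M\to\C^n\setminus D$ is a covering and a local isometry. Euclidean Brownian motion almost surely misses $D$, so it lifts to a process $\bb_s$ on $\widetilde M$. The increment
\[
\xi=\zeta(\bb_s)-\zeta(\bb_0)
\]
is a complex Gaussian vector with $\E\,\xi_j\bar\xi_k=s\,\delta_{jk}$. Put $\widetilde P_sW=\E\,W(\bb_s)$. On functions lifted from $\C^n$ this is $P_s$. By It\^o's formula, a bounded solution of the heat equation on $\widetilde M$ that is continuous at $s=0$ equals $\widetilde P_s$ of its initial value.

\begin{lem}\label{comm}
Let $g$ be smooth in the coordinates $z$, with all derivatives of polynomial growth. Then $\mathcal OP_sg=\widetilde P_s\mathcal Og$ for $\mathcal O=\partial_j,\ \bar\partial_j,\ \partial_j\bar\partial_k$.
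\end{lem}

\begin{proof}[Proof of Lemma \ref{comm}]
By \eqref{gauss} we may assume that $g$ has compact support. By the product structure it suffices to treat $\partial$, $\bar\partial$ and $\Delta$ on one cone. There $\partial g=\beta^{-1}z^{1-\beta}g_z$, $\bar\partial g$ and $\Delta g$ are bounded. It\^o's formula gives $P_sg=g+\int_0^sP_t\Delta g\,dt$, so $\Delta P_sg=P_s\Delta g$. By \eqref{gauss} it also gives $|\nabla P_sg|\le|\nabla g|+C\sqrt s\,\|\Delta g\|_\infty$. Thus $\partial P_sg$ is a bounded solution of the heat equation on the cover, with initial value $\partial g$, and so equals $\widetilde P_s\partial g$. The same applies to $\bar\partial$.
\end{proof}

The following estimates are versions of those in \cite{Don,CW1,GS}. We include a short proof in the form we need.

\begin{lem}\label{linear}
Let $\cG=(1-\Delta)^{-1}=\int_0^\infty e^{-s}P_s\,ds$ and $T=\ddb\,\cG$. Then
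\[
\|Tg\|_{L^2}\le\|g\|_{L^2},\qquad \|\partial\cG g\|_\alpha\le C\|g\|_\infty,\qquad \|Tg\|_\alpha\le C\|g\|_\alpha .
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{linear}]
On one cone, $\|\partial G\|_{L^2}=\|\bar\partial G\|_{L^2}=\|(-\Delta)^{1/2}G\|_{L^2}$. The Laplacians $\Delta_j$ of the factors commute. Hence, for $\psi=\cG g$,
\[
\sum_{j,k}\|\partial_j\bar\partial_k\psi\|_{L^2}^2=\sum_{j,k}\langle\Delta_j\psi,\Delta_k\psi\rangle=\|\Delta\psi\|_{L^2}^2\le\|g\|_{L^2}^2 .
\]

Fix $\alpha'\in(\alpha,\alpha_\beta)$. For $\mathcal O=\partial_j$ (with $m=1$) and $\mathcal O=\partial_j\bar\partial_k$ (with $m=2$), we claim that
\begin{equation}\label{smoothing}
\|\mathcal OP_sg\|_\infty+s^{\alpha'/2}[\mathcal OP_sg]_{\alpha'}\le Cs^{-m/2}\|g\|_\infty .
\end{equation}
By scaling and the product structure, it suffices to take $s=1$ and $\|g\|_\infty=1$ on one cone, and to bound $G=P_1g$, $\partial G$, $\bar\partial G$ and $\Delta G$ in $C^{\alpha',\beta}$. By \eqref{gauss}, $G$ and $\Delta G$ are bounded and Lipschitz. This suffices if $\beta=1$. If $\beta<1$, then $|G_{z\bar z}|\le C|z|^{2\beta-2}$, so for $|z|\le1$
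\[
|G_z|+|G_{\bar z}|\le C+C\int_{|y|<2}|y|^{2\beta-2}|z-y|^{-1}\,dy .
\]
With $r=|z|^\beta$, this gives $|\nabla G|\le Cr^{\alpha'}$ and $|G-G(0)|\le Cr^{1+\alpha'}$. The Euclidean interior estimate, on discs of radius $\min(r,1)/2$ in the cover, now bounds $[\nabla G]_{\alpha'}$ along paths shorter than $\min(r,1)/4$. Along longer paths we use $|\nabla G|\le C\min(r,1)^{\alpha'}$ at both ends. This proves \eqref{smoothing}. Integrating the case $m=1$ gives the second estimate of the lemma.

For $m=2$, write $\mathcal OP_sg=\sum_{i\ge0}\mathcal OP_{s_i}(P_{s_i}-P_{3s_i})g$ with $s_i=2^{i-1}s$. By \eqref{PF}, the right side of \eqref{smoothing} improves to $Cs^{\alpha/2-1}[g]_\alpha$. So $Tg$ is bounded by $C[g]_\alpha$, and along a path of length $l$ it changes by at most
\[
C[g]_\alpha\Big(\int_0^{l^2}s^{\alpha/2-1}ds+l^{\alpha'}\int_{l^2}^\infty s^{(\alpha-\alpha')/2-1}ds\Big)\le C[g]_\alpha\, l^\alpha .\qedhere
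\]
\end{proof}

\section{The space-time Hessian.}

To use the heat flow we need globally defined functions.

\begin{Def}
A pair $(u,F)$ on $\C^n$ is \emph{admissible} if $u$ is continuous and psh, $|u|\le C(1+\rho^2)$, $\|F\|_\alpha<\infty$, and $(\ddb u)^n\ge e^F\omega_\beta^n$, with equality on $B_2$.
\end{Def}

Admissibility is preserved by the dilations $(u,F)\mapsto(\lambda^{-2}u\circ\delta_\lambda,F\circ\delta_\lambda)$ with $\lambda\le1$.

Any solution $\phi$ can be \emph{normalized} at a point $x_0$ as follows. For each $j$ with $z_j(x_0)\ne0$, replace $z_j$ by $\zeta_j-\zeta_j(x_0)$ and $\beta_j$ by $1$. This is a local holomorphic isometry, it moves $x_0$ to $0$, and it does not decrease $\alpha_\beta$. After a dilation, the equation holds near $\overline B_4$. Extend $\log f$ from $\overline B_4$ to a function $F$ with $\|F\|_\alpha<\infty$. Put $q=A(\rho^2-9)+\min_{\overline B_4}\phi$, and let $u=\max(\phi,q)$ on $B_4$ and $u=q$ outside. A maximum of subsolutions is a subsolution. So for large $A$ the pair $(u,F)$ is admissible, and $u=\phi$ on $B_3$.

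For an admissible pair we use the notation
\[
Q(x,s)=P_su(x)-u(x),\qquad w=\partial_sQ,\qquad U(x,\ell)=P_{e^\ell}u(x).
\]
These functions are continuous, $Q(\cdot,0)=0$, and $U$ is smooth off $D$. With $s=e^\ell$ we have $\Delta U=w$ and $U_\ell=sw$.

Let $\mu$ be the measure $\Delta u$ on $\C^n\setminus D$. We use the logarithmic cutoffs $\prod_{\beta_j<1}\chi(\epsilon\log|z_j|)$, where $\chi=0$ on $(-\infty,-2]$ and $\chi=1$ on $[-1,\infty)$. As $\epsilon\to0$, their gradients tend to $0$ in $L^2_{loc}$ and their Laplacians tend to $0$ in $L^1_{loc}$. Integration by parts against them shows that $\mu(B_r)$ grows polynomially and that
\begin{equation}\label{wmu}
w(x,s)=\int p_s(x,y)\,d\mu(y).
\end{equation}
In particular $Q$ is nondecreasing in $s$. For $x$ in a bounded set and $s\le1$, the part of $\mu$ at a fixed positive distance from that set contributes $O(e^{-c/s})$ to $w$ and to $\nabla w$. We use this fact without further mention.

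If $u$ is H\"older continuous on $B_2$, then $Q\le Cs^{\gamma}$ on $\overline B_1\times[0,1]$ for some $\gamma>0$. Conversely, if $Q\le Cs^\gamma$ on a ball for small $s$, then $u$ is H\"older continuous there. To see this, take $s=d(x,y)$ in
\begin{equation}\label{interp}
|u(x)-u(y)|\le Q(x,s)+Q(y,s)+Cs^{-1/2}d(x,y).
\end{equation}

Let $X$ be the absolutely continuous part of $\ddb u$. For every constant Hermitian matrix $A>0$ with $\det A=1$, the subsolution property gives $\tr(A\,\ddb u)\ge ne^{F/n}$ as measures, locally off $D$ (see \cite{EGZ}). Hence $\det X\ge e^F$ almost everywhere.

At a point $x\notin D$ and a time $s=e^\ell$, define a Hermitian form on $\C^n\oplus\C$ by
\[
H[e,a]=\sum_{j,k}U_{j\bar k}e_j\bar e_k+2\re\Big(\bar a\sum_jU_{j\ell}e_j\Big)+U_{\ell\ell}|a|^2 .
\]
For a complex linear functional $V$ on $\C^n$, put $H_V[e]=H[e,V(e)]$. For a smooth real function $\ell(y)$ the chain rule gives
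\begin{equation}\label{chain}
\ddb\big(U(y,\ell(y))\big)=H_V+U_\ell\,\ddb\ell,\qquad V=\partial\ell .
\end{equation}

\begin{lem}\label{hess}
With $\bb_0$ lying over $x$, we have $H[e,a]\ge\E\,X(\bb_s)[e+a\xi]$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{hess}]
Suppose first that $u$ is as in Lemma \ref{comm}. Let $Z=\sum\zeta_j\partial_j=\sum\beta_j^{-1}z_j\partial_{z_j}$. For $\sigma\in\C$, the map $\delta^\sigma z=(e^{\sigma/\beta_j}z_j)_j$ is a homothety, so
\[
P_s(u\circ\delta^\sigma)=(P_{se^{\sigma+\bar\sigma}}u)\circ\delta^\sigma .
\]
Differentiating at $\sigma=0$ gives
\[
P_sZu=(Z+\partial_\ell)U,\qquad P_s\bar Zu=(\bar Z+\partial_\ell)U,\qquad P_sZ\bar Zu=(Z+\partial_\ell)(\bar Z+\partial_\ell)U .
\]
Let $W=\sum e_j\partial_j+aZ$, a holomorphic vector field on $\widetilde M$. These identities and Lemma \ref{comm} give
\[
(W+a\partial_\ell)(\overline W+\bar a\partial_\ell)U=\widetilde P_s(W\overline Wu).
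\]
This says that $H[e+a\zeta(\bb_0),a]=\E\,X(\bb_s)[e+a\zeta(\bb_s)]$. Replacing $e$ by $e-a\zeta(\bb_0)$ proves the lemma, with equality.

In general, convolve $u$ with a standard mollifier in the coordinates $z$. The resulting functions are psh and satisfy the hypothesis of Lemma \ref{comm}. Their heat flows converge smoothly to $U$ off $D$, and their complex Hessians converge to $X$ almost everywhere. The inequality follows from Fatou's lemma.
\end{proof}

\begin{lem}\label{gain}
For every $V$, the form $H_V$ is positive. Put $\cD_V=\log\det H_V-P_sF(x)$.
\begin{enumerate}
\item[(i)] $\cD_V\ge0$ and $H_V\ge e^{\inf F}w^{1-n}I$.
\item[(ii)] $U_{\ell\ell}\ge(1-2\sqrt{\cD_0})\,U_\ell$.
\item[(iii)] For each $\gamma\in(0,1)$ there is $c_\gamma>0$ such that, if $U_{\ell\ell}\le\gamma U_\ell$, then $\cD_V\ge c_\gamma$ for all $V$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{gain}]
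Define a random Hermitian form by $B[e]=X(\bb_s)[e+V(e)\xi]$. Then
\[
\E B\le H_V,\qquad \det B=|1+V(\xi)|^2\det X(\bb_s)>0\quad\text{almost surely}.
\]
So $H_V>0$. Put $y=\sqrt s\,|V|$. The law of $V(\xi)$ is rotation invariant, so Jensen's formula gives
\[
\E\log|1+V(\xi)|^2=\E\log^+|V(\xi)|^2=:\kappa(y).
\]
The function $\kappa$ is increasing, and positive for $y>0$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $B$ relative to $H_V$. We have $\E\sum\lambda_i\le n$ and $\lambda-1-\log\lambda\ge\frac12(1-\lambda)_+^2$. Therefore
\begin{equation}\label{deficit}
\tfrac12\,\E(1-\lambda_1)_+^2\le-\E\sum_i\log\lambda_i\le\cD_V-\kappa(y).
\end{equation}
In particular $\cD_V\ge0$.

Since $U_{\ell\ell}\ge\E X(\bb_s)[\xi]>0$, the minimum of $H[e,a]$ over $a$ is attained at $a=V_*(e)$ for a linear functional $V_*$. Thus $H_{V_*}\le H_V$ for every $V$. Now $\tr H_{V_*}\le\tr H_0=w$ and $\det H_{V_*}\ge e^{\inf F}$, which proves (i).

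Next, $B[\xi]=|1+V(\xi)|^2X(\bb_s)[\xi]$, and so
\[
X(\bb_s)[\xi]\ge\frac{\lambda_1H_V[\xi]}{|1+V(\xi)|^2}\ge H_V[\xi]\big(1-(1-\lambda_1)_+-2|V(\xi)|\big).
\]
For the Gaussian vector $\xi$ we have $\E H_V[\xi]=s\tr H_V$, $\E (H_V[\xi])^2\le2(s\tr H_V)^2$ and $\E|V(\xi)|^2=y^2$. The Cauchy--Schwarz inequality and \eqref{deficit} give
\begin{equation}\label{Ull}
U_{\ell\ell}\ge s\tr H_V\,\big(1-2\sqrt{\cD_V}-3y\big).
\end{equation}
The case $V=0$ is (ii).

Finally, suppose $U_{\ell\ell}\le\gamma sw$. The triangle inequality for the nonnegative form $H$ gives
\[
\sqrt w\le\sqrt{\tr H_V}+|V|\sqrt{U_{\ell\ell}}\le\sqrt{\tr H_V}+y\sqrt w .
\]
If $\cD_V$ is small, then $y$ is small by \eqref{deficit}, and \eqref{Ull} yields $\gamma\ge(1-y)^2(1-2\sqrt{\cD_V}-3y)$. This is impossible once $\cD_V$ is small enough in terms of $\gamma$.
\end{proof}

\section{Two maximum principles.}

In this section $(u,F)$ is admissible. Suppose a smooth function $q$ touches $u$ from below at $x\in B_2\setminus D$, and $\ddb q(x)>0$. Then
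\begin{equation}\label{touch}
\log\det\ddb q(x)\le F(x).
\end{equation}
Otherwise $q+\epsilon(r^2-|\zeta-\zeta(x)|^2)$ would violate the comparison principle on a small ball $B(x,r)$.

To keep maximum points off $D$ we use $h=\epsilon\sum_{\beta_j<1}\log|z_j|$ with small $\epsilon>0$. This function is nonpositive on $\overline B_1$, pluriharmonic off $D$, and equal to $-\infty$ on $D$.

\begin{prop}\label{weighted}
For each $\gamma\in(0,1)$ there is $\epsilon_\gamma\in(0,1)$, depending also on $n,\beta,\alpha$ and $[F]_\alpha$, with the following property. Let $K\subset\overline B_1$ be compact, and let $v$ be smooth and psh near $K$. Let $L>0$, $A\ge0$, $\tau\ge0$ and $0<s_0\le\epsilon_\gamma$, and assume that $A\max_KQ(\cdot,s_0)\le\epsilon_\gamma$. If
\[
Q\le\tau+Ls^\gamma e^{A(u-v)}
\]
holds on $\partial K\times[0,s_0]$ and on $K\times\{s_0\}$, then it holds on $K\times[0,s_0]$.
\end{prop}

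\begin{proof}[Proof of Proposition \ref{weighted}]
Suppose not. For small $\epsilon$, the function $Q-Ls^\gamma e^{A(u-v)}+h$ has a maximum $m>\tau$. It is attained at a point $(x,s)$ with $x$ in the interior of $K$, $x\notin D$ and $0<s<s_0$. Let $\Theta$ be the value of $Ls^\gamma e^{A(u-v)}$ at this point. Then $\Theta<Q(x,s_0)$, so $A\Theta\le\epsilon_\gamma$. Maximality in $\ell=\log s$ gives $U_\ell=\gamma\Theta$ and $U_{\ell\ell}\le\gamma^2\Theta=\gamma U_\ell$.

Since $\gamma+AU_\ell>0$, the implicit function theorem gives smooth functions $\ell(y)$ and $q(y)$ near $x$, with $\ell(x)=\log s$ and $q(x)=u(x)$, such that
\[
q(y)=U(y,\ell(y))+h(y)-m-\Theta,\qquad Le^{\gamma\ell+A(q-v)}=\Theta .
\]
Comparing the value at $(y,e^{\ell(y)})$ with the maximum gives
\[
(u-q)+\Theta\big(e^{A(u-q)}-1\big)\ge0 .
\]
Hence $q\le u$ near $x$. Also $\gamma\,\ddb\ell=A\,\ddb(v-q)$. By \eqref{chain}, at $x$ we have
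\[
(1+A\Theta)\,\ddb q=H_V+A\Theta\,\ddb v\ge H_V>0,\qquad V=\partial\ell(x).
\]
Now \eqref{touch} and \eqref{PF} give $\cD_V\le n\epsilon_\gamma+C[F]_\alpha\epsilon_\gamma^{\alpha/2}$. For small $\epsilon_\gamma$ this contradicts Lemma \ref{gain}(iii).
\end{proof}

The second maximum principle turns any exponent above $1-1/n$ into a Laplacian bound. Its nearly sharp constant is used in Section \ref{bounded}.

\begin{prop}\label{lap}
Suppose $Q\le\Lambda s^\gamma$ on $\overline B_1\times[0,1]$, where $1-1/n<\gamma\le1$. There are positive constants $N,\vartheta,s_*$, depending only on $n,\beta,\alpha,\gamma,\Lambda$ and an upper bound for $\|F\|_\alpha$, such that for every $0<s_0\le s_*$
\[
\Delta u\le L(1-\rho^2)^{-N}\ \text{ on }B_1\setminus D,\qquad L=\max\Big\{1,\ \frac{\max_{\overline B_1}Q(\cdot,s_0)}{s_0-s_0^{1+\vartheta}}\Big\}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{lap}]
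Choose $N$ and $\vartheta>0$ with $4\vartheta\le\min\{\alpha/2,\ n\gamma-(n-1)-2/N\}$. Put
\[
\eta=1-\rho^2,\qquad m(s)=s-s^{1+\vartheta},\qquad\Theta=Lm(s)\eta^{-N}.
\]
For small $s_*$ we have $\frac12\le m'\le1$ on $[0,s_*]$. We claim that $Q\le\Theta$ on $B_1\times(0,s_0]$. This suffices, because $Q/s\to\mu$ as distributions off $D$ when $s\to0$.

Suppose the claim fails. We have $Q\le\Theta$ at $s=s_0$. Where $Q-\Theta$ exceeds a fixed positive number, $s$ and $\eta$ are bounded below. So for small $\epsilon$, the function $Q-\Theta+h$ has a positive maximum at a point $(x,s)$ with $x\in B_1\setminus D$ and $0<s<s_0$. At this point $\frac12s\eta^{-N}\le\Theta\le\Lambda s^\gamma$. Hence
\[
\eta^{-2}\le Cs^{-2/N},\qquad w=Lm'\eta^{-N}\le2\Lambda s^{\gamma-1}.
\]
By Lemma \ref{gain}(i),
\[
\ddb\Theta\le C\Theta\eta^{-2}I\le Cs^{\gamma-2/N}w^{n-1}H_0\le Cs^{4\vartheta}H_0 .
\]
Up to a constant, $P_su-\Theta(\cdot,s)+h$ touches $u$ from below at $x$. For small $s_*$, \eqref{touch} and \eqref{PF} therefore give $\cD_0\le Cs^{4\vartheta}$.

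On the other hand, maximality in $s$ gives $w_s/w\le m''/m'$. Thus
\[
U_{\ell\ell}/U_\ell=1+sw_s/w\le1-\vartheta s^\vartheta .
\]
Lemma \ref{gain}(ii) now yields $\vartheta s^\vartheta\le Cs^{2\vartheta}$, which is false for small $s_*$.
\end{proof}

\section{Solutions with bounded Laplacian.}\label{bounded}

The next proposition extends the theorem of Chen and Wang to H\"older densities and normal crossings. As in \cite{CW1}, we first find a flat blow-up and then treat metrics with small oscillation. The use of a bounded subharmonic quantity in Step 1 follows the Liouville argument of \cite{LLZ2}.

\begin{prop}\label{EK}
If $(u,F)$ is admissible and $\Delta u$ is bounded near $0$, then $u$ is $C^{2,\alpha,\beta}$ near $0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{EK}]
After a dilation, $\Delta u$ is bounded on $B_2\setminus D$. There $u\in W^{2,q}_{loc}$ for all finite $q$, $\ddb u=X$, $\det X=e^F$, and $C^{-1}I\le X\le CI$.

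\emph{Step 1: a parallel blow-up.} Let $u_\lambda=\lambda^{-2}u\circ\delta_\lambda$, and let $X_\lambda$ be its complex Hessian. Let $\mathcal B$ be the set of local weak-$*$ limits of $X_\lambda$ as $\lambda\to0$. It is nonempty, and it is closed under dilations and under weak-$*$ limits. Each $Y\in\mathcal B$ satisfies $C^{-1}I\le Y\le CI$.

On small balls off $D$, the uniformly bounded closed forms $X_\lambda$ have potentials bounded in $W^{2,q}$, and these subconverge uniformly. By the continuity of the Monge-Amp\`ere operator, $\det Y=e^{F(0)}$. By Yu Wang's theorem \cite{Wang}, a solution on a Euclidean ball with bounded Laplacian and positive H\"older density satisfies an interior $C^{2,\alpha}$ estimate. Together with Schauder theory, this shows that the elements of $\mathcal B$ are smooth off $D$, with uniform local bounds. So convergence within $\mathcal B$ is smooth off $D$.

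Fix $Y\in\mathcal B$, and let $\Delta_Y$ be the Laplacian of the K\"ahler metric $Y$. Differentiating $\log\det Y=F(0)$ twice gives
\[
\Delta_YY_{a\bar b}=\tr\big(Y^{-1}(\partial_aY)\,Y^{-1}(\bar\partial_bY)\big),
\]
which is a nonnegative Hermitian matrix. Hence
\begin{equation}\label{bochner}
\Delta_Y|Y|^2\ge c\,|\nabla Y|^2\quad\text{off }D .
\end{equation}
In the coordinates $|z_j|^{\beta_j}e^{\sqrt{-1}\arg z_j}$, the operator $\Delta_Y$ is uniformly elliptic and of divergence form. Caccioppoli's inequality with logarithmic cutoffs shows that the bounded function $|Y|^2$ is a $W^{1,2}_{loc}$ weak subsolution across $D$. Let $M=\sup|Y|^2$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\[
R^{-2n}\int_{B_R}(M-|Y|^2)\,dV\le C\inf_{B_R}(M-|Y|^2)\longrightarrow0\qquad(R\to\infty).
\]
So a limit $Y_\infty\in\mathcal B$ of the dilations of $Y$ as $R\to\infty$ has constant norm. By \eqref{bochner}, it has constant coefficients.

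By monodromy, the $(j,\bar k)$ entry of $Y_\infty$ vanishes if $j\ne k$ and $\min(\beta_j,\beta_k)<1$. Thus $Y_\infty$ is the pull-back of $\omega_\beta$ by a linear map that rescales each cone variable and acts linearly on the remaining variables. Such a map commutes with the dilations and preserves our function spaces. After this change of coordinates and another dilation, we may assume that $F(0)=0$ and that $X_{\lambda_i}\to I$ weak-$*$ for some $\lambda_i\to0$.

\emph{Step 2: small oscillation.} Let $Q_i$ and $w_i$ be the functions associated with $u_{\lambda_i}$, so that $w_i(x,s)=w(\delta_{\lambda_i}x,\lambda_i^2s)$. By \eqref{wmu}, $w_i\le\Lambda$ on $\overline B_1\times(0,1]$, with $\Lambda$ independent of $i$. For fixed $s$, the weak-$*$ convergence and \eqref{gauss} give $w_i(\cdot,s)\to n$ uniformly on $\overline B_1$. Hence $Q_i(\cdot,s_0)\to ns_0$ uniformly on $\overline B_1$.

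Apply Proposition \ref{lap} with $\gamma=1$, choosing first $s_0$ small and then $i$ large. It follows that for every $\epsilon'>0$ we have $\tr X\le n+\epsilon'$ in a neighbourhood of $0$. We also have $\det X\to1$ at $0$. By the stability of the arithmetic-geometric mean inequality, $|X-I|$ is as small as we like near $0$. After a dilation we may assume that
\[
Y:=X-I\quad\text{satisfies}\quad|Y|\le\epsilon\ \text{ on }B_2,
\]
where $\epsilon=\epsilon(n,\beta,\alpha)$ is chosen below.

\emph{Step 3: H\"older continuity.} Put $\varphi=u-\rho^2$. On $B_{3/2}$ we have $|\nabla w|\le Cs^{-1/2}$, so $u=P_1u-\int_0^1w\,ds$ has bounded gradient there. Let $\eta=\chi(\rho^2)\in[0,1]$ be a smooth cutoff supported in $B_{3/2}$. Then $g=(1-\Delta)(\eta\varphi)$ is bounded off $D$. Moreover $\eta\varphi=\cG g$: the difference $\psi$ is a bounded solution of $\Delta\psi=\psi$ off $D$, so $\psi=e^{-s}P_s\psi$ for all $s$, and $\psi=0$. Taking $\eta=1$ on $B_{5/4}$, Lemma \ref{linear} shows that $\partial\varphi$ is $C^{\alpha,\beta}$ on $B_{5/4}$.

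Now take $\eta$ supported in $B_1$ and equal to $1$ on $B_{1/2}$. Then $Tg=\eta Y+E$. The form $E$ involves only $\varphi$, $\partial\varphi$ and derivatives of $\eta$, so it is $C^{\alpha,\beta}$ with compact support.

For Hermitian matrices $Z$, define $\mathcal R(Z)=\tr Z-\log\det(I+Z)$ if $|Z|\le\epsilon$, and $\mathcal R(Z)=\mathcal R(\epsilon Z/|Z|)$ otherwise. Put $\mathcal N(t,Z)=t\,\mathcal R(Z/t)$ for $0<t\le1$, and $\mathcal N(0,Z)=0$. The function $\mathcal N$ is $C\epsilon$-Lipschitz in $(t,Z)$. It is invariant under unitary conjugation of $Z$, so it may be applied to forms. The equation reads $\tr Y=F+\mathcal R(Y)$, and therefore
\[
g=\mathcal A(g):=\eta\varphi-\tr E-\eta F-\mathcal N(\eta,Tg-E).
\]
By Lemma \ref{linear}, we can choose $\epsilon$ so that $\mathcal A$ is a contraction of $L^2$ and
\[
\|\mathcal A(g')\|_\alpha\le C+\tfrac12\|g'\|_\alpha\quad\text{for all }g'\in C^{\alpha,\beta}.
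\]
The iterates $\mathcal A^k(0)$ converge in $L^2$ to the unique fixed point $g$, and they are bounded in $C^{\alpha,\beta}$. Hence $g$ is $C^{\alpha,\beta}$, and so is $Tg$. On $B_{1/2}$ we have $Tg=Y$.
\end{proof}

\section{Proof of the main theorems.}

\begin{proof}[Proof of Theorem \ref{maxp}]
Suppose that $v>\phi$ at some point of $S\cap\Omega'$. Approximate $v$ from above by a decreasing sequence of smooth psh functions, and add $\epsilon'|z|^2$ with $\epsilon'$ small. Since $S\cap\partial\Omega'$ is compact and $\phi$ is continuous, we may thus assume that $v$ is smooth and that the maximum of $v-\phi$ on $S\cap\overline{\Omega'}$ is attained at some $x_0\in\Omega'$. Subtracting $\epsilon'|z-x_0|^2$ keeps $v$ psh and makes this maximum strict.

Normalize at $x_0$, subtract a constant from $v$, and put $\varphi=v-u$. Then $v$ is smooth and psh near $\overline B_1$, and for some $\delta>0$
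\[
0\in S,\qquad\varphi(0)=0,\qquad\varphi\le0\ \text{ on }S\cap\overline B_1,\qquad\varphi\le-2\delta\ \text{ on }S\cap\partial B_1 .
\]
By H\"older continuity, $Q\le C_0s^{\gamma_0}$ on $\overline B_1\times[0,1]$ for some $\gamma_0>0$. Put $\gamma=1-\frac1{2n}$, and fix $\epsilon>0$ so small that
\[
\gamma':=\gamma-2\epsilon-\frac{4\epsilon}{\gamma_0\delta}>1-\frac1n .
\]
Let $K=\overline B_1\cap\{\varphi\le\epsilon\}$ and $K_1=\partial K\cap\{\varphi\ge-\delta\}$. Every point of $\partial K$ lies on $\partial B_1$ or in $\{\varphi=\epsilon\}$. So the compact set $K_1$ does not meet $S$, and $\Delta u$ is bounded near it. By \eqref{wmu}, $Q\le C_1s$ on $K_1\times[0,1]$.

For small $\tau>0$ we apply Proposition \ref{weighted} to $v-\epsilon$, with
\[
s_0=\tau^\epsilon,\qquad L=\tau^{-2\epsilon},\qquad A=\frac{2}{\gamma_0\delta}\log\frac1\tau .
\]
Its smallness hypotheses hold because $s_0\to0$ and $AC_0s_0^{\gamma_0}\to0$ as $\tau\to0$. Write $\Theta=Ls^\gamma e^{A(\epsilon-\varphi)}$, so that $\Theta\ge Ls$ on $K$. We check that $Q\le\tau+\Theta$ on the boundary.
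\begin{itemize}
\item On $K\times\{s_0\}$ we have $\Theta\ge\tau^{-\epsilon}\ge C_0\ge Q$.
\item On $K_1$ we have $\Theta\ge Ls\ge C_1s\ge Q$.
\item On $\partial K\setminus K_1$ we have $\Theta\ge Ls\,\tau^{-2/\gamma_0}$. If $s\le\tau^{2/\gamma_0}$, then $Q\le C_0\tau^2\le\tau$. Otherwise $\Theta\ge L\ge C_0\ge Q$.
\end{itemize}
Hence $Q\le\tau+\Theta$ on $K\times[0,s_0]$. Taking $s=\tau$ gives
\[
Q(x,\tau)\le\tau+\tau^{\gamma'}\qquad\text{for }x\in B_1\cap\{|\varphi|<\epsilon\}.
\]
This neighbourhood of $0$ does not depend on $\tau$. After a dilation, Proposition \ref{lap} shows that $\Delta u$ is bounded near $0$. Proposition \ref{EK} then gives $0\notin S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Normalize at an arbitrary point. By \eqref{wmu}, \eqref{gauss} and a sum over dyadic annuli, $w=o(s^{-1/n})$ uniformly on $B_{3/2}$. Hence $Q=o(s^{1-1/n})$ there. By \eqref{interp}, $\phi$ is locally H\"older continuous, so Theorem \ref{maxp} applies. For small $t$ put
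\[
v=P_tu+t^{1-1/n}\big(\tfrac12-\rho^2\big).
\]
By Lemma \ref{gain}(i), $v$ is psh on $B_{3/2}\setminus D$. Being continuous, it is psh on $B_{3/2}$. Since $v\le u$ on $\partial B_1$ and $v(0)>u(0)$, we conclude that $0\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Put $p=n(n-1)$ and normalize at an arbitrary point. Let $g=\Delta u$ on $B_2$ and $g=0$ outside. Then $g\in L^p$, and $w\le P_sg+C$ on $\overline B_1\times(0,1]$.

\emph{Step 1: H\"older continuity.} The push-forward of $g^p\,dV$ under $\rho$ is a finite measure on the line. So there is $r\in(\frac12,1)$ such that $\int_{|\rho-r|<\delta}g^p\,dV\le C\delta$ for all $\delta>0$. On $\partial B_r$, \eqref{gauss} gives
\[
(P_sg)^p\le P_s(g^p)\le Cs^{1/2-n}.
\]
Since $p\ge n$, it follows that $Q\le Cs^{1/(2n)}$ on $\partial B_r\times[0,1]$. Proposition \ref{weighted}, with $K=\overline B_r$, $A=\tau=0$ and $L$ large, extends a bound of this form to $B_r$. By \eqref{interp}, $\phi$ is H\"older continuous near the chosen point. The point was arbitrary, so Theorem \ref{maxp} applies.

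\emph{Step 2: an almost psh barrier.} Let $N=4p+4$, let $t>0$ be small, and on $\overline B_1$ put
\[
\eta=1-\rho^2,\qquad s(x)=t\,\eta(x)^N,\qquad v_1(x)=P_{s(x)}u(x)+s(x)^{1-1/n}.
\]
Then $v_1$ is continuous, $v_1\ge u+s^{1-1/n}$, and $v_1=u$ on $\partial B_1$. Write $s=s(x)$, $w=w(x,s(x))$ and $W=s^{1/n}w$. We have $\ddb\log\eta\ge-2\eta^{-2}I$. So \eqref{chain} and Lemma \ref{gain}(i) give, on $B_1\setminus D$,
\[
\ddb v_1\ge s^{1-1/n}\big(cW^{1-n}-C(1+W)\eta^{-2}\big)I .
\]
For a small constant $c_1$, the right side is nonnegative wherever $W\le c_1\eta^2$. At the other points, $1+W\le C(W\eta^{-2})^p$ and $W^p=s^{n-1}w^p$. By the choice of $N$, at these points
\begin{equation}\label{bad}
w>c_1t^{-1/n}\qquad\text{and}\qquad\ddb v_1\ge-Ct^{1-1/n}s^{n-1}w^p\,I .
\end{equation}

Let $\mathcal Mg$ be the uncentered Hardy--Littlewood maximal function, and put $g^*=C(1+\mathcal Mg)\in L^p(B_1)$. For $C$ large, \eqref{gauss} gives $w(x,s)\le g^*(y)$ whenever $d(x,y)<\sqrt s$. Let $k=(g^*)^p$ on $B_1\cap\{g^*>c_1t^{-1/n}\}$, and $k=0$ elsewhere. Then
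\begin{equation}\label{ksmall}
\int k\,dV\longrightarrow0\qquad(t\to0).
\end{equation}
For small $t$, the function $\sqrt{s(\cdot)}$ is $\frac12$-Lipschitz and vanishes on $\partial B_1$. So $B(x,\sqrt{s(x)})\subset B_1$. At a point $x$ where \eqref{bad} holds, we have $k\ge w^p$ on this ball. Therefore, at every point of $B_1\setminus D$,
\begin{equation}\label{defect}
\ddb v_1\ge-\frac{Ct^{1-1/n}}{s(x)}\Big(\int_{B(x,\sqrt{s(x)})}k\,dV\Big)I .
\end{equation}

\emph{Step 3: correcting the barrier.} Put $r(y)=2\sqrt{s(y)}$. With the functions $\psi_{y,r}$ of Lemma \ref{log}, define
\[
\Psi=\int_{B_1}k(y)\,\psi_{y,r(y)}\,dV(y).
\]
This is a nonpositive psh function on $B_1$. If $d(x,y)<\sqrt{s(x)}$, then $\sqrt{s(x)}\le r(y)\le3\sqrt{s(x)}$. Hence, as currents on $B_1\setminus D$,
\[
\ddb\Psi\ge\frac c{s(x)}\Big(\int_{B(x,\sqrt{s(x)})}k\,dV\Big)I .
\]
By \eqref{defect}, there is $C_2$ independent of $t$ such that $v=v_1+C_2t^{1-1/n}\Psi$ is psh on $B_1\setminus D$. It is the sum of a continuous function and a psh function, so it is psh on $B_1$. We have $v\le v_1$, and $v_1-u\to0$ at $\partial B_1$. Applying Theorem \ref{maxp} on $B_r$ and letting $r\uparrow1$ gives
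\begin{equation}\label{vleu}
v\le u\quad\text{on }S\cap B_1 .
\end{equation}

Suppose now that $0\in S$. Then $S$ meets every sphere $\partial B_a$ with $0<a<\frac12$. Otherwise Theorem \ref{maxp} would fail on $B_a$ for a large constant function. On $\partial B_a$, Lemma \ref{log} gives
\[
\Psi\ge C\int k(y)\big(\log|a-\rho(y)|-1\big)\,dV(y).
\]
The average of the right side over $a\in(0,\frac12)$ is at least $-C\int k\,dV$. So for some $a$, on all of $\partial B_a$,
\[
v-u\ge t^{1-1/n}\Big((3/4)^N-C\int k\,dV\Big).
\]
By \eqref{ksmall} this is positive for small $t$, which contradicts \eqref{vleu}. Hence $0\notin S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
Sufficiency is Theorem \ref{maxp}. If $x\notin S$, then $\ddb\phi\ge c\,\omega_\beta$ near $x$. So $v=\phi+\epsilon(r^2-|z-x|^2)$ works on the Euclidean ball of radius $r$ about $x$, for small $r$ and $\epsilon$. For the last assertion, note that $\phi<0$ in $\Omega$ by the strong maximum principle. Take $\Omega'=\{\phi<-\epsilon\}$ and $v=-\epsilon$, and let $\epsilon\to0$.
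\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
The density lies in $L^q(M)$ for some $q>1$, so $\varphi$ is H\"older continuous by Ko\l odziej's theorem \cite{Kol}. In an adapted chart write $\omega_0=\ddb\varrho$ with $\varrho$ smooth. Then $\phi=\varrho+\varphi$ solves \eqref{MA}, with $f$ locally $C^{\alpha_1,\beta}$ for some $0<\alpha_1\le\alpha$. By Proposition \ref{EK}, its singular set for the exponent $\alpha_1$ consists of the points near which $\Delta\phi$ is unbounded. The model metrics of different adapted charts are locally equivalent. So these sets fit together to form a compact set $S\subset M$.

Suppose $S\ne\emptyset$. Center a chart at a minimum point of $\varphi|_S$. For small $\epsilon$ and $r$, the function $v=\varrho+\varphi(0)+\epsilon(r^2-|z|^2)$ is psh. It satisfies $v\le\phi$ on $S\cap\{|z|=r\}$ and $v(0)>\phi(0)$. This contradicts Theorem \ref{maxp}.

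Thus $\Delta\phi$ and $\partial\phi$ are locally bounded. It follows that $\varphi$ is Lipschitz for the cone metric, so $f$ is locally $C^{\alpha,\beta}$. Now Proposition \ref{EK} applies with the exponent $\alpha$. Since smooth functions are locally $C^{2,\alpha,\beta}$, the same regularity holds for $\varphi=\phi-\varrho$.
\end{proof}

\section{Appendix A: Logarithmic potentials on the cone.}

\begin{lem}\label{log}
For $y\in B_1$ and $0<r<\frac12$ there is a psh function $\psi_{y,r}$ on $\C^n$, measurable in $(y,r)$, such that
\[
C(\log d(\cdot,y)-1)\le\psi_{y,r}\le0\ \text{ on }B_1,\qquad\ddb\psi_{y,r}\ge c\,r^{-2}I\ \text{ on }B(y,r)\setminus D .
\]
The constants depend only on $n$ and $\beta$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{log}]
If $|y_j|^{\beta_j}\le2r$, put $h_j=r^2+|z_j|^{2\beta_j}$. Otherwise let $\epsilon_j=r|y_j|^{1-\beta_j}$, so that $r^{1/\beta_j}\le\epsilon_j\le r$. Define $a_j\in[\beta_j,1]$ by $\epsilon_j^{a_j}=r$, and put
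\[
h_j=(\epsilon_j^2+|z_j-y_j|^2)^{a_j}.
\]
In this second case, on $B(y,r)$ we have $|z_j-y_j|\le C\epsilon_j$, and the metric $\omega_j$ of the $j$-th factor is comparable to $r^2\epsilon_j^{-2}\sqrt{-1}\,dz_j\wedge d\bar z_j$.

In both cases $\log h_j$ is subharmonic, and on $B(y,r)$
\[
r^2\le h_j\le Cr^2,\qquad\ddb\log h_j\ge c\,r^{-2}\omega_j .
\]
On $B_1$ we have $c\,d_j(z_j,y_j)^{2/\beta_j}\le h_j\le5$, where $d_j$ is the distance of the $j$-th factor. Take $\psi_{y,r}=\log(\sum_jh_j/5n)$. The two-sided bound follows at once. The Hessian bound follows from
\[
\ddb\log\sum_jh_j\ge\sum_j\frac{h_j}{h_1+\dots+h_n}\,\ddb\log h_j .\qedhere
\]
\end{proof}

\section{Appendix B: Sharpness of the hypotheses.}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) We write B\l ocki's example \cite{Blo} in the coordinates $\zeta$. Let $\rho_1^2=\sum_{j\ge2}|z_j|^{2\beta_j}$ and
\[
\phi=(1+|z_1|^{2\beta_1})\,\rho_1^{2-2/n}.
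\]
This function is continuous, and it is psh because $\log\phi$ is. Off $D\cup\{\rho_1=0\}$, a direct computation gives \eqref{MA} with
\[
f=(1-1/n)^n(1+|z_1|^{2\beta_1})^{n-2}.
\]
The Monge-Amp\`ere measure does not charge pluripolar sets, so \eqref{MA} holds everywhere. Locally $\Delta\phi$ is comparable to $\rho_1^{-2/n}$, and $\{\rho_1=0\}$ has real codimension $2n-2$. All the assertions follow.

(ii) We use the partial Legendre transform and the harmonic building block of Wang--Wang \cite{WW}, with a different superposition. For $t\in\mathbb R$ and $r>0$ put
\[
R=\sqrt{t^2+r^2},\qquad\Gamma(t,r)=t\log(t+R)-R .
\]
Then $\Gamma_t=\log(t+R)$, $\Gamma_{tt}=1/R$ and $r\Gamma_r=t-R$. Fix $\theta'\in(\theta,1)$, and let $\nu$ be the probability measure on $(0,1)$ with $\nu((0,a))=(\log(e/a))^{-1/\theta'}$. Note that $\int|\log a|\,d\nu<\infty$. Define
\[
\Phi(t,r)=\frac{t^2}2-\frac{r^2}4+\int\Gamma(t+a,r)\,d\nu(a),\qquad u(x,r)=\sup_t\,\big(xt-\Phi(t,r)\big).
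\]
We have $\Phi_{tt}\ge1$ and $\Phi_{tt}+\Phi_{rr}+\Phi_r/r=0$. So $u$ is smooth for $r>0$. Write $R_a=\sqrt{(t+a)^2+r^2}$. The maximizer $t=u_x$ satisfies
\begin{equation}\label{leg}
x=t+\int\log(t+a+R_a)\,d\nu(a),\qquad ru_r=\frac{r^2}2+\int(R_a-t-a)\,d\nu(a)>0 .
\end{equation}
Put
\[
\phi=4u(\re z_1,|z_2|^{\beta_2})+\sum_{j\ge3}|z_j|^{2\beta_j}.
\]
Off $D\cup\{z_2=0\}$, differentiating the Legendre transform gives
\[
\phi_{1\bar1}=\frac1{\Phi_{tt}}>0,\qquad\phi_{1\bar1}\phi_{2\bar2}-|\phi_{1\bar2}|^2=-\frac{\Phi_{rr}+\Phi_r/r}{\Phi_{tt}}=1 .
\]

Let $x$ be bounded and $r$ small, and suppose that $t\le-r$. Then $t+a+R_a\le3$ for all $a$, and $t+a+R_a\le r^2/|t|\le r$ for $a<|t|/2$. So \eqref{leg} gives $\nu((0,|t|/2))\le C/|\log r|$. Thus in all cases $t_-=\max(-t,0)$ satisfies
\begin{equation}\label{tminus}
t_-\le Ce^{-c|\log r|^{\theta'}},\qquad0<ru_r\le\frac{r^2}2+r+2t_-\le Ce^{-c|\log r|^{\theta'}} .
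\end{equation}
Integrating in $r$ shows that $u$ extends continuously to $r=0$, with modulus of continuity $C\exp(-|\log r|^\theta)$ in this variable. Being convex in $x$, it is locally Lipschitz in $x$. Hence $\phi$ has the stated modulus. It is psh, and it solves \eqref{MA} with $f=1$ on $\C^n$.

For $t\ge0$, as $r\downarrow0$ the function $\Phi_t(t,r)$ decreases to $t+\int\log(2t+2a)\,d\nu$. This limit is continuous and strictly increasing in $t$, with the finite value $x_0=\int\log(2a)\,d\nu$ at $t=0$. If $x\le x_0$, the maximizer is therefore negative, and it tends to $0$ by \eqref{tminus}. If $x>x_0$, it tends to a positive limit. So $u(x,0)$ is constant for $x\le x_0$ and strictly increasing for $x\ge x_0$.

Translate $z_1$ and subtract a constant so that $x_0=0$ and $\phi(0)=0$. Then $\phi\ge0$, with equality exactly on $\{\re z_1\le0,\ z_2=\dots=z_n=0\}$. Near a regular point $\phi_{1\bar1}$ is bounded below, so $\phi$ is uniformly convex in $\re z_1$. Hence $0\in S$.

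Finally, let $v=\epsilon\re(1+3z_1+z_1^2)$, and consider the box
\[
|\re z_1|<1,\qquad|\operatorname{Im}z_1|<3,\qquad|z_j|<1\quad(j\ge2).
\]
On the faces $\re z_1=-1$ and $|\operatorname{Im}z_1|=3$ we have $v<0\le\phi$. On the other faces $\phi$ has a positive lower bound, so $v<\phi$ there for small $\epsilon$. Since $v(0)>\phi(0)$, the component of $\{\phi<v\}$ containing the singular point $0$ is bounded.
\end{proof}

\end{document}
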